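\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\Sp}{\mathbb{S}^1}
\title{\vspace{-1cm}A short proof of global well-posedness of the Doi model with large viscous stress}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of La's theorem that the two-dimensional diffusive Doi model has a unique global strong solution for large data and for every value of the viscous stress parameter. One linear parabolic estimate bounds the Picard iterates on any time interval, and Duhamel's formula for the polymer density shows that the iteration contracts in a weak norm. Existence and uniqueness follow together, and the resulting bounds are uniform in time.
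\end{abstract}

\section{Introduction}

The Doi model \cite{DE} describes a dilute suspension of rigid rods by a fluid velocity $u(x,t)$ and a density $f(x,t,m)$ of rods with position $x\in\T$ and direction $m=(\cos\theta,\sin\theta)\in\Sp$. Put $Q=\T\times\Sp$, $\nabla=\nabla_x$, $\Delta=\Delta_x$, $D=(\nabla,\partial_\theta)$ and $(\nabla u)_{ij}=\partial_ju_i$. The system is
\begin{equation}
\begin{gathered}
\partial_t u+u\cdot\nabla u+\nabla p=\nabla\cdot\big(A_f\nabla u+\sigma_E(f)\big),\qquad \nabla\cdot u=0,\\
\partial_t f+D\cdot(V_uf)=Lf,\\
u(0)=u_0,\qquad f(0)=f_0,
\end{gathered}\tag{Doi}\label{Doi}
\end{equation}
where
\begin{gather*}
L=\nu\Delta+k\partial_\theta^2,\qquad V_u=(u,b_u),\qquad b_u=m^\perp\cdot(\nabla u)m,\\
\sigma_E(f)=\int_{\Sp}(2m\otimes m-\mathbb{I}_2)f\,dm,\qquad
A_f\xi=\xi+\eta\int_{\Sp}(\xi:m\otimes m)\,m\otimes m\,f\,dm .
\end{gather*}
The constants $k,\nu,\eta$ are positive and otherwise arbitrary. The tensor $\sigma_E$ is the elastic stress. We have combined the solvent viscosity and the viscous stress of the rods into the single coefficient $A_f$. If $f\ge0$, then for every matrix $\xi$ and every $\eta$,
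\begin{equation}
A_f\xi:\xi=|\xi|^2+\eta\int_{\Sp}(\xi:m\otimes m)^2f\,dm\ge|\xi|^2. \tag{Ell}\label{Ell}
\end{equation}
La \cite{La} proved that (\ref{Doi}) is globally well-posed. The purpose of this paper is to prove his theorem more simply.

\paragraph{Notion of the solution.}
Let $M_n(f)=\big(\int_{\Sp}m^If\,dm\big)_{|I|=n}$ be the moments of order $n$, and let $H(f)=\int_Q(f\log f-f+1)$ be the entropy. We write $\norm{\cdot}_p$ for the norm of $L^p(\T)$, $L^pZ$ for $L^p(0,T;Z)$, and
\[
X^s=L^\infty W^{s,2}\cap L^2W^{s+1,2},\qquad
[U]_s^2=\norm{\nabla^sU}_{L^\infty L^2}^2+\norm{\nabla^{s+1}U}_{L^2L^2}^2 .
\]

\begin{definition}\label{Def}
A solution of (\ref{Doi}) on $[0,T]$ is a pair $(u,f)$ with $u\in X^2$, $f\ge0$ and $M_0(f)\in L^\infty L^\infty$, such that the equations for $u$ hold in distributions, $u(0)=u_0$, and for almost every $t$
\begin{equation}
\int_Q\phi f(t)-\int_Q\phi f_0=\int_0^t\!\!\int_Q(L\phi+V_u\cdot D\phi)f \tag{Weak}\label{Weak}
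\end{equation}
for all smooth $\phi=\phi_1(x)\phi_2(m)$.
\end{definition}

In \cite{La}, $f$ may a priori be a nonnegative measure in $m$. Such a solution always has a density (Section \ref{sec:diff}), so this makes no difference.

\begin{theorem}[La \cite{La}]\label{Main}
Let $u_0\in W^{2,2}(\T)$ be divergence-free. Let $0\le f_0\in L^1(Q)$ satisfy
\[
H(f_0)<\infty,\quad B:=\norm{M_0(f_0)}_\infty<\infty,\quad M_4(f_0)\in W^{2,2},\quad \sigma_E(f_0),M_6(f_0)\in W^{1,2}.
\]
Then for every $T>0$, (\ref{Doi}) has exactly one solution on $[0,T]$. The velocity $u\in X^2$ is a strong solution, $M_4(f)\in X^2$, $\sigma_E(f),M_6(f)\in X^1$, and $f(t)\in W^{1,1}(Q)$ for every $t\in(0,T]$. Moreover,
\begin{gather}
[u]_0^2+\sup_{t\le T}H(f(t))+\big\|D\sqrt f\big\|_{L^2((0,T)\times Q)}^2\le C\big(\norm{u_0}_2^2+H(f_0)\big), \tag{FE}\label{FE}\\
\norm{M_0}_{L^\infty L^\infty}\le B, \tag{M0B}\label{M0B}\\
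\norm{\sigma_E}_{L^2L^2}+\sum_{s=0}^1\big([\sigma_E]_s+[M_6]_s\big)+\sum_{s=0}^2\big([u]_s+[M_4]_s\big)\le K. \tag{Reg}\label{Reg}
\end{gather}
Here $C$ depends only on $k,\nu,\eta$, and $K$ depends only on these, on $H(f_0)$ and on the above norms of the data. Neither depends on $T$.
\end{theorem}

The bound (\ref{Reg}) collects the five remaining estimates in \cite[Theorem 1]{La}. Those labelled (MnB1) with $n=4$ and (M4B2) are the terms in $M_4$, and (ESB) is the terms in $\sigma_E$. The vorticity estimates (V-Doi) and (V2-Doi) are the terms $[u]_1$ and $[u]_2$. The constants in \cite{La} are particular expressions in the same norms of the data, some of which grow with $T$. We do not reproduce those expressions; ours are obtained by composing (\ref{E1})--(\ref{E5}) below.

\paragraph{Previous works.}
Without viscous stress, global regularity in two dimensions is due to Constantin and Masmoudi \cite{CM}; see also Constantin and Seregin \cite{CS}. Chen and Liu \cite{CL} constructed weak entropy solutions of a related model, with initial densities in $L^2_xL^1_m$. With viscous stress, Lions and Masmoudi \cite{LM} used the sign in (\ref{Ell}) to construct global weak solutions, and Zhang and Zhang \cite{ZZ} obtained strong solutions under smallness assumptions. Duerinckx, Ertzbischoff, Girodroux-Lavigne and H\"ofer \cite{DEGH} proved existence of energy solutions with $f_0\in L^2(Q)$, and weak-strong uniqueness, for a model that also includes swimming.

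The only earlier proof of Theorem \ref{Main} that we know is that of \cite{La}, and we keep several of its ideas. These are the use of the viscous dissipation at higher derivatives, the order in which the moments and the velocity are estimated, and the norm $L^2_xL^1_m$ for differences of densities. Our iteration is the one used there, following \cite{CS}, with the spectral cutoffs removed.

The simplification is in two places. First, the separate moment estimates and vorticity identities of \cite{La} become applications of one linear estimate, Lemma \ref{Lin}. Second, we show in Lemma \ref{Diff} that the iteration contracts on all of $[0,T]$. This replaces the two successive compactness arguments, the recovery of $f$ from the trigonometric moment problem, and the uniqueness proof, which in \cite{La} compares velocities and moments in $W^{2,2}$. The general devices are classical: boundedness in a strong norm with contraction in a weak one \cite{Ma}, exponential weights in time \cite{Bi}, and iteration of a singular Gr\"onwall inequality \cite{He}. No result of \cite{La} is used.

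\section{A priori estimates for the linearized system}

Given a divergence-free field $v$, we solve the following two linear equations, first for $f$ and then for $u$:
\begin{gather}
\partial_tf+D\cdot(V_vf)=Lf, \tag{F}\label{F}\\
\partial_tu+v\cdot\nabla u+\nabla p=\nabla\cdot\big(A_f\nabla u+\sigma_E(f)\big),\qquad\nabla\cdot u=0. \tag{S}\label{S}
\end{gather}
In this section $v$ and the initial data are smooth, $\nabla\cdot u(0)=0$, and $f(0)$ is positive or identically zero. Constants $C$ depend only on $k,\nu,\eta$.

Both equations have smooth solutions on $[0,T]$. Indeed, (\ref{F}) is a scalar uniformly parabolic equation with smooth coefficients on a torus, and by the maximum principle $f$ stays positive or zero. For (\ref{S}), the Fourier--Galerkin approximations solve linear ordinary differential equations. The commutator of $\partial^\alpha$ with $A_f\nabla$ has order $|\alpha|$, so (\ref{Ell}) gives $\frac{d}{dt}\norm{u}_{W^{s,2}}^2\le C_{s,v,f}(1+\norm{u}_{W^{s,2}}^2)$ for every $s$, uniformly in the truncation. A weak limit is therefore a smooth solution.

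\begin{theorem}\label{Apriori}
Suppose that $M_0(f(0))\le B$. Then $M_0(f)\le B$. Let $N$ be any of $\sigma_E(f)$, $M_4(f)$, $M_6(f)$, and put $\Lambda_0=C\exp(C[v]_0^4)$ and $\Lambda_1=\Lambda_0\exp(C[M_4]_1^4)$. Then
\begin{align}
[u]_0&\le C\big(\norm{u(0)}_2+B\sqrt T\big), \tag{E0}\label{E0}\\
[N]_0&\le C\big(\norm{N(0)}_2+B[v]_0\big), \tag{E1}\label{E1}\\
[N]_1&\le\Lambda_0\big(\norm{\nabla N(0)}_2+B[v]_0\big), \tag{E2}\label{E2}\\
[u]_1&\le\Lambda_1\big(\norm{\nabla u(0)}_2+[\sigma_E]_0\big), \tag{E3}\label{E3}\\
[M_4]_2&\le\Lambda_0\big(\norm{\nabla^2M_4(0)}_2+(B+[M_6]_1)[v]_1\big), \tag{E4}\label{E4}\\
[u]_2&\le\Lambda_1\big(\norm{\nabla^2u(0)}_2+[\sigma_E]_1+([v]_1+[M_4]_2)[u]_1\big). \tag{E5}\label{E5}
\end{align}
For $N=\sigma_E$, the right side of (\ref{E1}) also bounds $\norm{\sigma_E}_{L^2L^2}$.
\end{theorem}

The list is triangular. If $v$ is counted as $u$, each right side involves only the data and quantities bounded on earlier lines. Only (\ref{E0}) involves $T$.

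\subsection{A linear estimate}

For $W$ of zero spatial mean, Ladyzhenskaya's inequality gives
\begin{equation}
\norm{W}_4^2\le C\norm{W}_2\norm{\nabla W}_2,\qquad\text{and hence}\qquad\norm{W}_{L^4L^4}\le C[W]_0. \tag{Lad}\label{Lad}
\end{equation}

\begin{lemma}\label{Lin}
Let $A(x,t)$ be a smooth field of linear maps on $2\times2$ matrices with $A\xi:\xi\ge\alpha|\xi|^2$, $\alpha>0$. Let $\gamma\ge0$ be a constant, and let $U$ be a smooth $\mathbb{R}^2$-valued solution of
\[
\partial_tU+v\cdot\nabla U+\gamma U+\nabla p=\nabla\cdot(A\nabla U)+F,
\]
where either $p=0$ or $\nabla\cdot U=0$. Put $\Lambda=C\exp\big(C[v]_0^4+C[A]_1^4\big)$, with $C=C(\alpha)$. Then
\begin{align*}
[U]_1&\le\Lambda\big(\norm{\nabla U(0)}_2+\norm{F}_{L^2L^2}\big),\\
[U]_2&\le\Lambda\big(\norm{\nabla^2U(0)}_2+\norm{\nabla F}_{L^2L^2}+([v]_1+[A]_2)[U]_1\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $s\in\{1,2\}$ and $W=\nabla^sU$, and write $v=\bar v(t)+v'$ with $v'$ of zero mean. Apply $\nabla^s$ to the equation and pair with $W$. The pressure and $\bar v$ contribute nothing, and $\gamma$ has the good sign. One integration by parts in the other terms gives
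\[
\frac12\frac{d}{dt}\norm{W}_2^2+\alpha\norm{\nabla W}_2^2\le C\norm{\nabla W}_2\Big(\norm{\nabla^s(A\nabla U)-A\nabla W}_2+\norm{\nabla^{s-1}(F-v'\cdot\nabla U)}_2\Big).
\]
By the Leibniz rule, both functions in the bracket are pointwise at most $C(g|W|+r_s)$, where
\[
g=|v'|+|\nabla A|,\qquad r_1=|F|,\qquad r_2=|\nabla F|+\big(|\nabla v|+|\nabla^2A|\big)|\nabla U|.
\]
By (\ref{Lad}), $\norm{gW}_2\le C\norm{g}_4\norm{W}_2^{1/2}\norm{\nabla W}_2^{1/2}$. Young's inequality then yields
\[
\frac{d}{dt}\norm{W}_2^2+\alpha\norm{\nabla W}_2^2\le C\norm{g}_4^4\norm{W}_2^2+C\norm{r_s}_2^2 .
\]
Again by (\ref{Lad}), $\norm{g}_{L^4L^4}\le C([v]_0+[A]_1)$ and $\norm{r_2}_{L^2L^2}\le\norm{\nabla F}_{L^2L^2}+C([v]_1+[A]_2)[U]_1$. Gr\"onwall's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Apriori}}

\paragraph{Control of the moments.}
Let $c_j=\int_{\Sp}e^{-ij\theta}f\,d\theta$ for even $j\ge0$, with values in $\mathbb{C}=\mathbb{R}^2$. For even $n$, the homogeneous polynomials of degree $n$ in $m$ span the same space as the functions $e^{ij\theta}$ with $j$ even and $|j|\le n$. Thus $M_n$ and $(c_0,c_2,\dots,c_n)$ are fixed linear functions of each other. The same is true of $\sigma_E$ and $c_2$. By (\ref{F}),
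\begin{equation}
\partial_tc_j+v\cdot\nabla c_j+kj^2c_j=\nu\Delta c_j+F_j,\qquad F_j=-ij\int_{\Sp}e^{-ij\theta}b_vf\,d\theta. \tag{ME}\label{ME}
\end{equation}
Since $F_0=0$, the maximum principle gives $M_0=c_0\le B$. Since $f\ge0$ and $b_v$ is quadratic in $m$, it follows that
\[
|F_j|\le jB|\nabla v|\quad\text{for all }j,\qquad
|\nabla F_j|\le C\big(B|\nabla^2v|+|\nabla v||\nabla M_6|\big)\quad\text{for }j\le4 .
\]
Pairing (\ref{ME}) with $c_j$ gives
\[
\frac{d}{dt}\norm{c_j}_2^2+2\nu\norm{\nabla c_j}_2^2+kj^2\norm{c_j}_2^2\le k^{-1}B^2\norm{\nabla v}_2^2,
\]
which proves (\ref{E1}) and the bound on $\norm{\sigma_E}_{L^2L^2}$. Now apply Lemma \ref{Lin} to (\ref{ME}), with $A$ equal to $\nu$ times the identity. Its first estimate, for $j\le6$, gives (\ref{E2}). Its second estimate, for $j\le4$, gives (\ref{E4}), because $\norm{\nabla F_j}_{L^2L^2}\le C(B+[M_6]_1)[v]_1$ by (\ref{Lad}).

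\paragraph{Control of the velocity.}
Pairing (\ref{S}) with $u$ and using (\ref{Ell}) gives $\frac{d}{dt}\norm{u}_2^2+\norm{\nabla u}_2^2\le\norm{\sigma_E}_2^2\le CB^2$, which proves (\ref{E0}). Finally, apply Lemma \ref{Lin} to (\ref{S}) with $A=A_f$, $\alpha=1$, $\gamma=0$ and $F=\nabla\cdot\sigma_E$. Since $[A_f]_s\le C[M_4]_s$ for $s=1,2$, its two estimates are (\ref{E3}) and (\ref{E5}). \qed

\subsection{Entropy identity}

Since $\nabla\cdot v=0$, we have $D\cdot V_v=\partial_\theta b_v=-2\nabla v:m\otimes m$. Multiplying (\ref{F}) by $\log f$ therefore gives
\begin{equation}
\frac{d}{dt}H(f)+4\int_Q\Big(\nu\big|\nabla\sqrt f\big|^2+k\big|\partial_\theta\sqrt f\big|^2\Big)=-\int_Qf\,D\cdot V_v=\int_{\T}\sigma_E(f):\nabla v. \tag{Ent}\label{Ent}
\end{equation}
This is trivially true when $f\equiv0$.

\section{Global well-posedness of (\ref{Doi})}

\subsection{The difference estimate}\label{sec:diff}

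Let $Y=L^2(\T;L^1(\Sp))$. The operator $e^{tL}$ is convolution on $Q$ with a periodized Gaussian $\Gamma_t>0$, which satisfies $\norm{\Gamma_t}_{L^1(Q)}=1$ and $\norm{D\Gamma_t}_{L^1(Q)}\le Ct^{-1/2}$. The norms of $Y$ and $L^1(Q)$ are translation invariant, so Minkowski's inequality gives
\begin{equation}
\norm{\Gamma_t*h}_Z\le\norm{h}_Z,\qquad\norm{D\Gamma_t*h}_Z\le Ct^{-1/2}\norm{h}_Z,\qquad Z=Y\text{ or }L^1(Q). \tag{Heat}\label{Heat}
\end{equation}
Agmon's inequality $\norm{v}_{W^{1,\infty}}^2\le C\norm{v}_{W^{1,2}}\norm{v}_{W^{3,2}}$ gives
\begin{equation}
\norm{v}_{L^4W^{1,\infty}}\le C\norm{v}_{X^2}. \tag{Agmon}\label{Agmon}
\end{equation}

Let $v\in X^2$, and let $f\ge0$ be a weak solution of (\ref{F}), in the sense of (\ref{Weak}), with $M_0(f)$ bounded. Testing with $e^{-i(\xi\cdot x+j\theta)}$ gives a scalar linear equation for each Fourier coefficient of $f$. Solving these equations, we find that for almost every $t$
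\begin{equation}
f(t)=\Gamma_t*f(0)-\int_0^tD\Gamma_{t-s}*(V_vf)(s)\,ds, \tag{Duhamel}\label{Duh}
\end{equation}
where the convolution includes a dot product. The right side belongs to $C([0,T];L^1(Q))$, because $V_vf\in L^4L^1(Q)$ and $t^{-1/2}\in L^{4/3}(0,T)$. We always use this representative of $f$. The same derivation applies if $f$ is a measure in $m$, and shows that it has a density.

For $\lambda\ge1$ define
\[
\norm{z}_{(\lambda)}^2=\sup_{t\le T}e^{-2\lambda t}\norm{z}_2^2+\int_0^Te^{-2\lambda t}\big(\lambda\norm{z}_2^2+\norm{\nabla z}_2^2\big)\,dt .
\]
For fixed $\lambda$ this is an equivalent norm on $X^0$.

\begin{lemma}\label{Diff}
Given $R$ and $T$, there are $\lambda\ge1$ and $C$ with the following property. Let $(v,f,u)$ and $(\tilde v,\tilde f,\tilde u)$ solve (\ref{F}) and (\ref{S}) in the sense of Definition \ref{Def}. Suppose that the four velocities have $X^2$ norm at most $R$, and that $M_0(f),M_0(\tilde f)\le R$. Then
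\[
\norm{u-\tilde u}_{(\lambda)}+\big\|e^{-\lambda t}(f-\tilde f)\big\|_{L^4Y}\le\frac12\norm{v-\tilde v}_{(\lambda)}+C\Big(\norm{u(0)-\tilde u(0)}_2+\big\|f(0)-\tilde f(0)\big\|_Y\Big).
\]
\end{lemma}

\begin{proof}
Constants here may depend on $R$ and $T$, but not on $\lambda$. Put $w=v-\tilde v$, $h=f-\tilde f$, $z=u-\tilde u$ and $\delta=\norm{e^{-\lambda t}h}_{L^4Y}$, which is finite. By (\ref{Agmon}), the function $\beta=1+\norm{v}_{W^{1,\infty}}+\norm{\tilde u}_{W^{1,\infty}}$ satisfies $\norm{\beta}_{L^4(0,T)}\le C$.

We have $V_vf-V_{\tilde v}\tilde f=V_vh+V_w\tilde f$ and $\int_{\Sp}|V_w\tilde f|\,dm\le R(|w|+|\nabla w|)$. Hence (\ref{Duh}) and (\ref{Heat}) give
\[
\norm{h(t)}_Y\le\norm{h(0)}_Y+C\int_0^t(t-s)^{-1/2}\big(\beta\norm{h}_Y+\norm{w}_{W^{1,2}}\big)(s)\,ds .
\]
Multiply by $e^{-\lambda t}$ and use Young's inequality $L^{4/3}*L^2\subset L^4$ in time. The kernel $e^{-\lambda t}t^{-1/2}$ has $L^{4/3}(0,\infty)$ norm $C\lambda^{-1/4}$, and $\norm{e^{-\lambda t}\beta h}_{L^2Y}\le C\delta$ by H\"older's inequality. Therefore
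\begin{equation}
\delta\le\norm{h(0)}_Y+C\lambda^{-1/4}\big(\delta+\norm{w}_{(\lambda)}\big). \tag{D1}\label{D1}
\end{equation}

The difference $z$ is divergence-free and solves
\[
\partial_tz+v\cdot\nabla z+\nabla q=\nabla\cdot(A_f\nabla z+G),\qquad G=(A_f-A_{\tilde f})\nabla\tilde u+\sigma_E(h)-\tilde u\otimes w .
\]
Since $\norm{\tilde u}_\infty\le C$, we have $\norm{G}_2\le C\beta\norm{h}_Y+C\norm{w}_2$. We may pair the equation with $z$, because $z\in L^2W^{1,2}$ and $\partial_tz\in L^2W^{-1,2}$. By (\ref{Ell}), this gives $\frac{d}{dt}\norm{z}_2^2+\norm{\nabla z}_2^2\le\norm{G}_2^2$. Multiplying by $e^{-2\lambda t}$ and integrating, we obtain
\begin{equation}
\norm{z}_{(\lambda)}\le C\big(\norm{z(0)}_2+\delta+\lambda^{-1/2}\norm{w}_{(\lambda)}\big). \tag{D2}\label{D2}
\end{equation}
For large $\lambda$ we absorb $\delta$ in (\ref{D1}) and insert the result in (\ref{D2}). The coefficient of $\norm{w}_{(\lambda)}$ in the resulting bound for $\norm{z}_{(\lambda)}+\delta$ is $C\lambda^{-1/4}$, which is at most $1/2$ for $\lambda$ large.
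\end{proof}

\subsection{Existence of the solution}

\paragraph{Iteration.}
Put $u_0^\ell=e^{\epsilon_\ell\Delta}u_0$ and $f_0^\ell=\Gamma_{\epsilon_\ell}*f_0$. Since $f_0\in Y$ and translations are continuous in $Y$, we can choose $\epsilon_\ell>0$ so that
\[
\big\|u_0^\ell-u_0\big\|_2+\big\|f_0^\ell-f_0\big\|_Y\le2^{-\ell}.
\]
These data are smooth, and $f_0^\ell$ is positive or identically zero. The smoothing acts on $c_j$ as $e^{-kj^2\epsilon_\ell}e^{\nu\epsilon_\ell\Delta}$, so it increases neither $B$ nor the Sobolev norms of $u_0$ and of the $c_j$. By Jensen's inequality it does not increase $H$.

Start from $u^0=0$. Given $u^\ell$, let $f^\ell$ and $u^{\ell+1}$ be the smooth solutions of (\ref{F}) and (\ref{S}) with $v=u^\ell$ and initial data $f_0^\ell$ and $u_0^\ell$. Then $M_0(f^\ell)\le B$, and (\ref{E0}) bounds $[u^\ell]_0$ uniformly in $\ell$. Reading (\ref{E1})--(\ref{E5}) in order, we see that $u^\ell$ and $M_4(f^\ell)$ are bounded in $X^2$, and that $\sigma_E(f^\ell)$ and $M_6(f^\ell)$ are bounded in $X^1$.

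\paragraph{Convergence.}
Lemma \ref{Diff} now applies to consecutive iterates, with one value of $\lambda$. With $d_\ell=\norm{u^{\ell+1}-u^\ell}_{(\lambda)}$, it gives
\[
d_{\ell+1}+\big\|e^{-\lambda t}(f^{\ell+1}-f^\ell)\big\|_{L^4Y}\le\tfrac12d_\ell+C2^{-\ell}.
\]
Both terms on the left are therefore summable. Hence $u^\ell\to u$ in $X^0$ and $f^\ell\to f$ in $L^4Y$. Also $f^\ell(t)\to f(t)$ in $L^1(Q)$ for almost every $t$. The limit satisfies $f\ge0$ and (\ref{M0B}). By weak lower semicontinuity, $u,M_4\in X^2$ and $\sigma_E,M_6\in X^1$.

After integration in $m$, each nonlinear term in the weak forms of (\ref{F}) and (\ref{S}) is a sum of products of two factors that converge in $L^2L^2$. So $(u,f)$ solves (\ref{Doi}). Since $W^{2,2}$ is an algebra, $A_f\nabla u+\sigma_E-u\otimes u\in L^2W^{2,2}$. Thus $\partial_tu,\nabla p\in L^2W^{1,2}$, and $u$ is a strong solution.

\paragraph{Free energy and bounds uniform in time.}
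Integrate (\ref{Ent}) for $f^\ell$ over $(0,t)$ and let $\ell\to\infty$. The right side converges, and $H(f_0^\ell)\le H(f_0)$. On the left we use Fatou's lemma for $H$. For the dissipation we use weak lower semicontinuity, noting that $\sqrt{f^\ell}\to\sqrt f$ in $L^2((0,T)\times Q)$. This gives
\[
H(f(t))+4\min(k,\nu)\int_0^t\!\!\int_Q\big|D\sqrt f\big|^2\le H(f_0)+\int_0^t\!\!\int_{\T}\sigma_E:\nabla u
\]
for almost every $t$. It then holds for every $t$, by continuity in $L^1(Q)$ and Fatou's lemma. Pairing the momentum equation with $u$ and using (\ref{Ell}) gives
\[
\frac12\norm{u(t)}_2^2+\int_0^t\norm{\nabla u}_2^2\le\frac12\norm{u_0}_2^2-\int_0^t\!\!\int_{\T}\sigma_E:\nabla u .
\]
Adding the two inequalities proves (\ref{FE}).

Now $[u^\ell]_0\to[u]_0$, and (\ref{FE}) bounds $[u]_0$ independently of $T$. Taking $\limsup_\ell$ in (\ref{E1})--(\ref{E5}), in order, and using lower semicontinuity proves (\ref{Reg}) with $K$ independent of $T$.

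\paragraph{Regularity of $f$.}
Let $y(t)=\norm{f(t)}_{W^{1,1}(Q)}\in[0,\infty]$; constants in this paragraph may depend on the solution and on $T$. Since $Df=2\sqrt f\,D\sqrt f$, the bounds (\ref{FE}) and (\ref{M0B}) give $y\in L^2(0,T)$. For almost every $s$, the function $D\cdot(V_uf)=V_u\cdot Df+(\partial_\theta b_u)f$ has $L^1(Q)$ norm at most $C\norm{u}_{W^{1,\infty}}y$. Moving $D$ onto $V_uf$ in (\ref{Duh}), we obtain for every $t\in(0,T]$
\[
y(t)\le Ct^{-1/2}+C\int_0^t(t-s)^{-1/2}\norm{u(s)}_{W^{1,\infty}}y(s)\,ds .
\]
Indeed, whenever the right side is finite, the Duhamel integral converges absolutely in $W^{1,1}(Q)$. By H\"older's inequality and (\ref{Agmon}),
\[
y^{4/3}\le C\kappa+C\kappa*y^{4/3},\qquad\kappa(t)=t^{-2/3},
\]
where the convolution is over $(0,t)$. Substitute this inequality into itself twice. Since $\kappa*\kappa$ is a multiple of $t^{-1/3}$ and $\kappa*\kappa*\kappa$ is constant, we get
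\[
y(t)^{4/3}\le Ct^{-2/3}+C\int_0^Ty^{4/3}\,ds<\infty .
\]
Thus $f(t)\in W^{1,1}(Q)$ for every $t\in(0,T]$.

\subsection{Uniqueness of the solution}

Let $(u,f)$ and $(\tilde u,\tilde f)$ be two solutions with the same data. Lemma \ref{Diff}, with $v=u$ and $\tilde v=\tilde u$, gives
\[
\norm{u-\tilde u}_{(\lambda)}+\big\|e^{-\lambda t}(f-\tilde f)\big\|_{L^4Y}\le\tfrac12\norm{u-\tilde u}_{(\lambda)} .
\]
So $u=\tilde u$ and $f=\tilde f$. This completes the proof of Theorem \ref{Main}. \qed

\section{Conclusion}

Theorem \ref{Main} follows from two linear estimates, Lemmas \ref{Lin} and \ref{Diff}, without a local existence theory or a compactness argument for the nonlinear system. The size of $\eta$ affects only the constants, because the leading part of the viscous stress is always handled by (\ref{Ell}). For two solutions with different data, Lemma \ref{Diff} also shows that the solution map is Lipschitz from $L^2\times Y$ to $X^0\times L^4Y$ on sets of data that are bounded in the norms of Theorem \ref{Main}.

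\end{document}
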